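\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\ve{\varepsilon}
\def\na{\nabla}
\def\g{\gamma}
\def\vr{\varrho}
\def\A{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\bf Smooth Euler flows in an infinitely expanding ball:\\ the sharp range of the adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D isentropic Euler equations in a ball whose solid wall recedes with an eventually constant speed. For adiabatic exponents $1<\g<\frac43$, Xu and Yin proved that small irrotational perturbations of the homogeneous expansion stay smooth for all time, with two-sided density bounds and a decaying velocity perturbation. We prove that this conclusion holds for $1<\g<\frac73$, with vorticity allowed, and that it fails for every $\g\ge\frac73$, even for irrotational flows. The threshold comes from a boundary layer created by the centrifugal force at the wall. The existence result also covers a gas that is set in motion from rest by a slowly receding wall with an arbitrary acceleration profile.
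\end{abstract}

\noindent{\bf Keywords:} Compressible Euler equations, expanding ball, global existence, critical exponent, boundary layer, conormal estimates

\section{Introduction}

This paper is about an inviscid gas filling the ball $S_t=\{x\in\mathbb R^3:|x|<R(t)\}$. The radius $R\in C^6[0,\infty)$ is positive, $R(0)=1$, and $R(t)=1+Lt$ for $t\ge1$, where $L>0$. We write $B=S_0$. The density $\rho$ and the velocity $u$ obey
\begin{equation}\label{euler}
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\g=0\qquad\text{in }S_t,
\end{equation}
with $\g>1$, and
\begin{equation}\label{ibc}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u\cdot\frac x{|x|}=R'(t)\quad\text{on }\p S_t.
\end{equation}
The data are called \emph{admissible} if they belong to $H^4(B)$, $\inf\rho_0>0$, and the compatibility conditions of orders $0,\dots,3$ hold on $\p B$. A \emph{solution} has positive density and, as a function of $(t,x/R(t))$, belongs to $\bigcap_{j=0}^4C^j_tH^{4-j}(B)$.

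If $R(t)=1+Lt$ for all $t\ge0$, then $(R^{-3},Lx/R)$ is a solution for every $\g$. Xu and Yin \cite{XY} showed that for $1<\g<\frac43$ its small irrotational perturbations are global and satisfy
\begin{gather}
\frac1{2R^3(t)}\le\rho(t,x)\le\frac3{2R^3(t)},\label{dens}\\
\mathcal D(t):=\sup_{S_t}\Big(\Big|u-\frac{Lx}{R}\Big|+R\Big|\na\Big(u-\frac{Lx}R\Big)\Big|\Big)\longrightarrow0\qquad(t\to\infty).\label{decay}
\end{gather}
We determine all exponents for which this is true. In the first two theorems we fix
\begin{equation}\label{range}
1<\g<\frac73,\qquad 0<\lambda<\frac14\min\{3\g-3,\ 7-3\g\}.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{range} and let $K>0$. There are $L_0,\eta_0>0$, depending only on $\g,\lambda,K$, with the following property. Suppose that $0<L<L_0$, that the data are admissible, that
\[
\|R-1\|_{C^6[0,1]}+\|(\rho_0-1,u_0)\|_{H^4(B)}\le KL,
\]
and that $(\rho_0,u_0)$ lies within $L^2$ distance $\eta_0L$ of a spherically symmetric pair, for instance of the rest state $(1,0)$. Then \eqref{euler}--\eqref{ibc} has a unique global solution. It satisfies \eqref{dens} for all $t\ge0$, and $\mathcal D(t)=O(t^{-\lambda})$. Moreover, $R^3(t)\rho(t,R(t)y)$ converges uniformly in $y\in\bar B$ as $t\to\infty$.
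\end{theorem}

A wall of constant speed need not be slow.

\begin{theorem}\label{T2}
Assume \eqref{range}. There is $\ve_0=\ve_0(\g,\lambda)>0$ such that the conclusions of Theorem \ref{T1} hold for $R(t)\equiv1+Lt$ with any $L>0$, whenever the data are admissible and
\[
\|(\rho_0-1,u_0-Lx)\|_{H^4(B)}\le\ve_0\min\{1,L\}.
\]
\end{theorem}

Neither theorem extends to any $\g\ge\frac73$.

\begin{theorem}\label{T3}
Let $\g\ge\frac73$, $L>0$ and $R(t)\equiv1+Lt$. There is $q_0\in C_0^\infty(B)$ such that, for every $m>0$ and all sufficiently small $\ve>0$ (depending on $m$), the admissible irrotational data $(\rho_0,u_0)=(1+\ve q_0,Lx)$ have the following property.

{\rm(i)} If $\g>\frac73$, there is no global solution with $\inf R^3\rho\ge m$ and $\sup R^3\rho<\infty$.

{\rm(ii)} If $\g=\frac73$, there is no global solution that satisfies these two bounds and \eqref{decay}.
\end{theorem}

Some remarks are in order.

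\begin{remark}
Theorem \ref{T2} contains \cite[Theorem 1.2]{XY}, at the same regularity. The range $\g<\frac53$ is announced for spherically symmetric flows in \cite[Remark 1.7]{XY}. The same authors returned to the problem in \cite{XY2}, using estimates for the divergence and the rotation of the velocity, so we do not claim the admission of vorticity by itself as new. We know of no earlier result on this problem, positive or negative, for $\g>\frac53$.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{XY} is worded with a smallness condition on the data and on the wall that does not shrink with $L$. The argument given there applies \cite[Theorem 1.2]{XY} at $t=1$. The smallness constant of that theorem depends on $L$, and it is not compared with the size of the disturbance at $t=1$. We do not obtain uniformity in $L$, and for $\g>\frac53$ such uniformity is false (Remark \ref{R6}). Note that accelerating the wall already produces a disturbance of order $L$. For this reason Theorem \ref{T1} does not follow from Theorem \ref{T2} and local existence.
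\end{remark}

\begin{remark}
Global smooth flows driven by expansion go back to Serre \cite{Se} and Grassin \cite{Gr}. For a gas surrounded by vacuum, the stability of expanding affine motions was proved by Had\v zi\'c and Jang \cite{HJ} for $1<\g\le\frac53$, and extended to all $\g>1$ by Shkoller and Sideris \cite{SS}. Theorem \ref{T3} shows that a solid wall behaves differently. It does not decide whether the solution breaks down in finite time or only leaves the stated bounds.
\end{remark}

We now describe the proofs. After a rescaling, the flow lives in $B$ on a finite time interval and the background sound speed is $1$. Let $\ell$ be the remaining time. For $\g>\frac53$ the rescaled velocity $w$ grows like $\ell^{-\kappa}$, where $\kappa=\frac{3\g-5}{3\g-3}$. On the wall, the normal derivative of the enthalpy equals the centrifugal acceleration $|w|^2$. Sound can spread this effect only over a layer of thickness $\ell$, so one expects a density variation of size $\ell^{1-2\kappa}$. This is small exactly when $\kappa<\frac12$, that is, when $\g<\frac73$. Three arguments make the picture rigorous.

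1. We subtract a corrector from the enthalpy gradient and estimate the resulting system with conormal derivatives and the scaled derivatives $\ell\p$. Norms of this kind come from boundary layer theory \cite{Gu,Su}.

2. For Theorem \ref{T1} we average over the fast acoustic oscillations, in the manner of \cite{Sc2}. The nonzero radial frequencies of the ball have no three-wave resonances, a fact familiar in nonlinear acoustics \cite{Ch,KY}.

3. For Theorem \ref{T3} we combine the relative energy method \cite{Da} with a virial identity localized to the layer. Moment arguments for the Euler equations go back to \cite{Si}.

Section 2 contains the rescaling and the weighted inequalities. Sections 3 and 4 give the energy estimates for $\ell\ge1$ and $\ell\le1$. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6.

\section{Reformulation of the problem and some preliminaries}

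Let $\nu=\frac32(\g-1)$ and $c(t)=\sqrt\g\,R(t)^{-\nu}$. Set
\[
y=\frac xR,\qquad s=\int_0^t\frac cR\,dt,\qquad \rho=R^{-3}\vr,\qquad u=R'y+cw,\qquad g=\vr^{\g-1}=1+(\g-1)h .
\]
The half-line $t\ge0$ becomes a bounded interval $0\le s<s_\infty$, and we put $\ell=s_\infty-s$. From now on spatial derivatives are taken in $y$, and $D=\p_s+w\cdot\na$. Since $\p_t+u\cdot\na_x=(c/R)D$ and $c'=-\nu cR'/R$, the problem for $U=(h,w)$ is
\begin{equation}\label{sys}
Dh+g\dv w=0,\qquad Dw+\na h=\mu w-Fy\quad\text{in }B,\qquad y\cdot w=0\quad\text{on }\p B,
\end{equation}
where $\mu=(\nu-1)R'/c$ and $F=RR''/c^2$. Once $R=1+Lt$ for all later times, we have $\ell=c/(\nu L)$ and
\begin{equation}\label{lin}
F=0,\qquad\mu=\frac\kappa\ell,\qquad\kappa=1-\frac1\nu .
\end{equation}
Write $\kappa_+=\max\{\kappa,0\}$. Condition \eqref{range} gives
\begin{equation}\label{k1}
\kappa_+<\kappa_1:=\frac12-\frac\lambda\nu<\frac12 .
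\end{equation}
With $\theta=\dv w$ and $\Omega=\rot w$ we have
\begin{equation}\label{vort}
D\Omega=\mu\Omega+\Omega\cdot\na w-\theta\Omega .
\end{equation}

A vector field $V$ is called \emph{tangent} if $y\cdot V=0$ on $\p B$. We use two standard results. First, admissible data generate a unique local solution, which continues beyond any $s_*<s_\infty$ up to which $\|U\|_{H^4}$ and $\|1/g\|_{L^\infty}$ stay bounded; see \cite{BV,Sc,Sec}. Second, since $B$ is simply connected, tangent fields satisfy (see \cite{BB})
\begin{equation}\label{dc}
\|V\|_{H^n}\le C_n\big(\|\dv V\|_{H^{n-1}}+\|\rot V\|_{H^{n-1}}\big),\qquad n\ge1 .
\end{equation}
As in the local theory, energy identities at the highest order are justified by mollification \cite{Ra}.

For the rest of this section let $0<\ell\le1$. Put
\[
z=\tfrac12(1-|y|^2),\qquad\omega=\ell+z,\qquad (Z_1,Z_2,Z_3)=y\times\na .
\]
Let $X_1,\dots,X_6$ be the fields $Z_i$ and $z\p_i$, and let $X^I$ denote a product of $|I|$ of them. For $\alpha=(j,\beta,I)$ define
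\[
\Gamma^\alpha=\ell^{j+|\beta|}\p_s^j\p_y^\beta X^I,\qquad|\alpha|=j+|\beta|+|I|,\qquad
\|f\|_k=\sum_{|\alpha|\le k}\|\Gamma^\alpha f(s)\|_{L^2(B)} .
\]
The commutator of any two of the fields $\ell\p_s,\ell\p_i,X_i$ is a combination of these fields with coefficients smooth in $y$. Hence the order of the factors affects $\|\cdot\|_k$ only up to equivalence. Also $|\Gamma^\alpha\omega^p|\le C\omega^p$ for each real $p$, and
\begin{equation}\label{omg}
\|\omega\na f\|_{k-1}\le C\|f\|_k .
\end{equation}
All constants are independent of $\ell$.

\begin{lemma}\label{L21}
{\rm(i)} If $i,j\ge0$ and $i+j\ge2$, then $\|f_1f_2\|_0\le C\ell^{-1/2}\|f_1\|_i\|f_2\|_j$. Moreover,
\[
\|f\|_{L^\infty}\le C\ell^{-1/2}\|f\|_2,\qquad\|f_1f_2\|_k\le C\ell^{-1/2}\|f_1\|_k\|f_2\|_k\quad(k=2,3).
\]

{\rm(ii)} $\|f/\omega\|_k\le C\ell^{-1/2}(\|f\|_k+\|\na f\|_k)$ for $0\le k\le3$.

{\rm(iii)} If $f=0$ on $\p B$ at all times, then $\|f/z\|_3\le C(\|f\|_3+\|\na f\|_3)$.
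\end{lemma}

\begin{proof}
On $\{z>\frac18\}$ the fields $X_i$ control all spatial derivatives, and the assertions are standard. On $\{z<\frac14\}$ use the coordinates $(z,\vartheta)\in(0,\frac14)\times\mathbb S^2$. There the norms are equivalent to those generated by $\ell\p_s$, $\ell\p_z$, $z\p_z$ and $Z_i$.

(i) The variable $\log\omega$ ranges over an interval $J$ of length at least $\log\frac54$. Differentiation in this variable is $\omega\p_z$, and $dz=\omega\,d\log\omega$. Thus $\|\omega^{1/2}f\|_{H^k(J\times\mathbb S^2)}\le C\|f\|_k$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ hold on these cylinders with uniform constants. They give $\|\omega^{1/2}f\|_{L^\infty}\le C\|f\|_2$ and $\|\omega^{1/2}f_1f_2\|_{L^2(dy)}\le C\|f_1\|_i\|f_2\|_j$. Now use $\omega\ge\ell$ and the Leibniz rule.

(ii) Apply the trace theorem to $\Gamma^\alpha f$ on each sphere $z=\text{const}$, and use $\int_0^\infty\omega^{-2}dz=\ell^{-1}$.

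(iii) We have $f/z=\int_0^1(\p_zf)(rz,\vartheta)\,dr$. The dilation $z\mapsto rz$ commutes with $\ell\p_s$, $z\p_z$ and $Z_i$, and it produces a factor $r\le1$ under $\ell\p_z$. Its norm on $L^2(dz\,d\vartheta)$ is at most $r^{-1/2}$, which is integrable.
\end{proof}

\begin{lemma}\label{L22}
Let $w$ be tangent at all times, and put $N_w=\|w\|_3+\|\na w\|_3$. For $|\alpha|\le3$ and $p=0,1$,
\[
\|w\cdot\na f\|_2\le C\ell^{-1/2}N_w\|f\|_3,\qquad
\|\omega^{-p}[\Gamma^\alpha,w\cdot\na]f\|_0\le C\ell^{-1/2}N_w\|\omega^{-p}f\|_3 .
\]
\end{lemma}

\begin{proof}
From $(y\times w)\cdot(y\times\na)=|y|^2w\cdot\na-(y\cdot w)\,y\cdot\na$ and $|y|^2=1-2z$ we get
\[
w\cdot\na=(y\times w)\cdot Z+\Big(2w+\frac{y\cdot w}z\,y\Big)\cdot z\na=:\sum_ia_iX_i .
\]
Lemma \ref{L21}(iii) gives $\|a_i\|_3\le CN_w$, and the first inequality follows. The commutator is a sum, with smooth coefficients, of terms $\Gamma^{\alpha'}a_i\,\Gamma^{\alpha''}f$ with $|\alpha'|,|\alpha''|\le3$ and $|\alpha'|+|\alpha''|\le4$. Apply Lemma \ref{L21}(i) to $\Gamma^{\alpha'}a_i$ and $\omega^{-p}\Gamma^{\alpha''}f$, with the indices $3-|\alpha'|$ and $3-|\alpha''|$.
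\end{proof}

Finally, we modify the $X_i$ so that they preserve tangency. On vector fields let $\hat Z_iV=Z_iV-\mathbf e_i\times V$, so that $y\cdot\hat Z_iV=Z_i(y\cdot V)$. In all other cases let $\hat X=X$. By induction on $|I|$, for $T\in\{\na,\dv,\rot\}$,
\begin{equation}\label{comm}
T\hat X^If-\hat X^ITf=\sum_{|I'|<|I|,\ |\beta|\le1}C_{I',\beta}(y)\,\p^\beta\hat X^{I'}f
\end{equation}
with smooth matrices $C_{I',\beta}$.

\section{Energy estimates before the boundary layer forms}

Write \eqref{sys} as
\begin{equation}\label{abs}
\p_sU+\A U=(0,\mu w-Fy)+Q(U,U),
\end{equation}
where
\[
\A U=(\dv w,\na h),\qquad Q(U,\tilde U)=-\big(w\cdot\na\tilde h+(\g-1)h\dv\tilde w,\ w\cdot\na\tilde w\big).
\]
Put $\tn U_k=\sum_{j\le k}\|\p_s^jU\|_{H^{k-j}}$. In Sections 3--5 we assume \eqref{range}, and we write $\ell_i=\ell(s_i)$.

\begin{lemma}\label{L31}
There are $\ve_1>0$ and $C_0\ge1$ such that the following holds for every solution on $[s_0,s_*]$ with $\|U\|_{H^4}\le\ve_1$.

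{\rm(i)} If \eqref{lin} holds and $\ell\ge1$ on $[s_0,s_*]$, then
\[
\tn{U(s)}_4\le C_0\Big(\frac{\ell_0}\ell\Big)^{1/2}\|U(s_0)\|_{H^4}\exp\Big(C_0\int_{s_0}^s\|U\|_{H^3}\Big).
\]

{\rm(ii)} If $\sum_{j\le4}(|\p_s^j\mu|+|\p_s^jF|)\le f$ for a constant $f\le\ve_1$, then
\[
\tn{U(s)}_4\le C_0e^{C_0(s-s_0)}\big(\|U(s_0)\|_{H^4}+f\big).
\]
\end{lemma}

\begin{proof}
In case (i) put $f=0$. In both cases $\mu$ and its first four derivatives are bounded. Expressing time derivatives through \eqref{abs} gives $\tn U_k\le C(\|U\|_{H^k}+f)$ for $k=3,4$. Let
\[
E_j^2=\int_B\big(g^{-1}|\p_s^jh|^2+|\p_s^jw|^2\big)dy\quad(0\le j\le4),\qquad
E^2=\|\Omega\|_{H^3}^2+\sum_{j=0}^4\delta^{2j}E_j^2,
\]
where $0<\delta<1$ will be fixed below.

Up to quadratic terms, the equations read $\na h=-\p_sw+\mu w-Fy$, $\dv w=-\p_sh$ and $\p_s\Omega=\mu\Omega$. The fields $\p_s^jw$ are tangent. So \eqref{dc} gives, for $n\ge1$ and $j+n\le4$,
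\[
\|\p_s^jU\|_{H^n}\le C\Big(\sum_{i\le j+1}\|\p_s^iU\|_{H^{n-1}}+\|\Omega\|_{H^3}+f+\tn U_4^2\Big).
\]
For small $\ve_1$, induction on $n$ yields $\tn U_4\le C_\delta(E+f)$. Clearly $E\le C\tn U_4$.

Apply $\p_s^j$ to \eqref{sys}, multiply by $(g^{-1}\p_s^jh,\p_s^jw)$ and integrate. The boundary terms vanish. The nonlinear commutators consist of products $\p_s^iU\,\na\p_s^{j-i}U$ with $1\le i\le j$. By $H^2\subset L^\infty$ and $H^1\subset L^4$, their $L^2$ norms are at most $C\tn U_3\tn U_4$. Hence, with $\mu_+=\max\{\mu,0\}$,
\[
\frac12\frac d{ds}E_j^2\le\mu_+E_j^2+CE_j\Big(\sum_{i<j}|\p_s^{j-i}\mu|E_i+\tn U_3\tn U_4+f\Big).
\]
The $H^3$ transport estimate for \eqref{vort} is
\[
\frac12\frac d{ds}\|\Omega\|_{H^3}^2\le\mu_+\|\Omega\|_{H^3}^2+C\|U\|_{H^3}\|U\|_{H^4}^2 .
\]
In case (i) we have $|\p_s^i\mu|\le C/\ell$, so that
\[
\frac12\frac d{ds}E^2\le\Big(\frac{\kappa_++C\delta}\ell+C_\delta\|U\|_{H^3}\Big)E^2 .
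\]
Choose $\delta$ with $\kappa_++C\delta\le\frac12$ and integrate. In case (ii) we get $\frac d{ds}E^2\le C(E^2+f^2)$, and Gronwall's inequality applies.
\end{proof}

\section{Weighted energy estimates in the boundary layer regime}

In this section \eqref{lin} holds and $\ell\le\ell_0\le1$. Let $W=\ell/\omega^2$ and
\[
N=\|w\|_3+\|\na w\|_3+\|\na h\|_3,\qquad G^2=\sum_{|\alpha|\le3}\int_BW|\Gamma^\alpha h|^2dy .
\]
Thus $G$ is comparable to $\ell^{1/2}\|h/\omega\|_3$. It measures the mean size of $h$ in the layer $z\lesssim\ell$.

\begin{theorem}\label{T41}
There are $\ve_*,C>0$, depending only on $\g$ and $\lambda$, such that if a solution satisfies
\begin{equation}\label{boot}
\ell^{1/2}N+G+\|h\|_{L^\infty}\le\ve_*\qquad\text{on }[s_0,s_*],
\end{equation}
then on this interval
\begin{align}
N&\le C(\ell_0/\ell)^{\kappa_1}N(s_0),\label{Nest}\\
G+\|h\|_{L^\infty}&\le C\big(N+G+\|h\|_{L^\infty}\big)(s_0).\label{Gest}
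\end{align}
\end{theorem}

We assume \eqref{boot} throughout the section, with $\ve_*\le1$ so small that $\frac12\le g\le2$. The constants $C$ do not depend on $\ve_*$. Lemma \ref{L21}(i) and $Dh=-g\theta$ give
\begin{equation}\label{lip}
\|w\|_{W^{1,\infty}}+\|\na h\|_{L^\infty}+\|Dh\|_{L^\infty}\le C\ell^{-1/2}N\le C\ve_*/\ell .
\end{equation}

The field $D$ is tangent to the lateral boundary. So $D(y\cdot w)=0$ there, which means
\[
y\cdot\na h=|w|^2\qquad\text{on }\p B .
\]
We remove this boundary value by setting
\[
b=\frac\ell\omega\,w,\qquad\Lambda=|b|^2y,\qquad V=\na h-\Lambda .
\]
The field $V$ is tangent.

\begin{lemma}[The corrected system]\label{L41}
We have $\|\Lambda\|_3\le C\ve_*N$ and
\begin{equation}\label{cs}
D\theta+\dv V=\frac\kappa\ell\theta+f_1,\qquad DV+g\na\theta=f_2,\qquad\rot V=f_3,\qquad D\Omega=\frac\kappa\ell\Omega+f_4,
\end{equation}
where $\|f_i\|_3\le C\ve_*N/\ell$.
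\end{lemma}

\begin{proof}
Differentiating \eqref{sys} gives \eqref{cs} with
\begin{align*}
f_1&=-\sum_{i,j}\p_iw_j\p_jw_i-\dv\Lambda,& f_2&=-\sum_j\p_jh\na w_j-(\g-1)\theta\na h-D\Lambda,\\
f_3&=-\rot\Lambda,& f_4&=\Omega\cdot\na w-\theta\Omega .
\end{align*}
By Lemma \ref{L21}(i), the terms without $\Lambda$ have norm at most $C\ell^{-1/2}N^2\le C\ve_*N/\ell$.

Lemma \ref{L21}(ii) gives $\|b\|_3\le C\ell^{1/2}N$ and $\|\na b\|_3\le C\ell^{-1/2}N$. Since $D\omega=-1-y\cdot w$,
\[
Db=\Big(\frac{\kappa-1}\ell+\frac1\omega+\frac{y\cdot w}\omega\Big)b-\frac\ell\omega\na h .
\]
Here $\|y\cdot w/\omega\|_3\le CN$ by Lemma \ref{L21}(iii). Hence $\|Db\|_3\le C(\ell^{-1/2}N+N^2)\le C\ell^{-1/2}N$. Using $D\Lambda=2(b\cdot Db)y+|b|^2w$ and Lemma \ref{L21}(i), we obtain
\[
\|\Lambda\|_3\le C\ell^{1/2}N^2,\qquad\|\na\Lambda\|_3+\|D\Lambda\|_3\le C(\ell^{-1/2}N^2+N^3)\le C\ell^{-1/2}N^2 .
\]
The lemma follows from \eqref{boot}.
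\end{proof}

Let $Y=(\theta,V)$, so that $\|Y\|_3\le CN$. Put $Y^{j,I}=(\theta^{j,I},V^{j,I})=\ell^j\p_s^j\hat X^IY$. Every $V^{j,I}$ is tangent. For $j+k\le3$ define
\[
E_{jk}^2=\sum_{|I|=k}\int_B\big(g|\theta^{j,I}|^2+|V^{j,I}|^2\big)dy,\qquad
M_k=\sum_{|I|\le k,\ i+n+|I|\le3}\ell^n\|Y^{i,I}\|_{H^n},
\]
and $M_{-1}=0$. Note that $M_3$ is comparable to $\|Y\|_3$.

\begin{lemma}[Normal derivatives]\label{L42}
For $0\le k\le3$,
\begin{equation}\label{Mk}
M_k\le C\sum_{k'\le k}\ \sum_{j\le3-k'}E_{jk'}+C\ve_*N .
\end{equation}
If $\ve_*$ is small, then $N$ is comparable to $\sum_{j+k\le3}E_{jk}+\|\Omega\|_3$.
\end{lemma}

\begin{proof}
By \eqref{cs},
\[
\dv V=-\p_s\theta+\frac\kappa\ell\theta+r_1,\qquad\na\theta=-\p_sV+r_2,\qquad\rot V=f_3,
\]
where $r_1=f_1-w\cdot\na\theta$ and $r_2=f_2-w\cdot\na V-(\g-1)(h/\omega)(\omega\na\theta)$. Lemmas \ref{L21}, \ref{L22}, \ref{L41} and \eqref{omg} give
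\[
\|r_1\|_2+\|r_2\|_2\le C\big(\ve_*\ell^{-1}+\ell^{-1/2}N+\ell^{-1}G\big)N\le C\ve_*N/\ell .
\]
Let $|I|=k$, $n\ge1$ and $j+n+k\le3$. Apply $\ell^{j+n}\p_s^j\hat X^I$ to the three identities and take $H^{n-1}$ norms. By \eqref{dc} and \eqref{comm},
\[
\ell^n\|Y^{j,I}\|_{H^n}\le C\Big(\sum_{i\le j+1}\ell^{n-1}\|Y^{i,I}\|_{H^{n-1}}+M_{k-1}+\ve_*N\Big).
\]
Induction on $n$, and then on $k$, proves \eqref{Mk}.

Next apply \eqref{dc} to the tangent field $\p_s^j\hat X^Iw$. For $j+n+|I|\le3$, \eqref{comm} gives
\[
\ell^{j+n}\|\p_s^j\hat X^Iw\|_{H^{n+1}}\le C\Big(\|\theta\|_3+\|\Omega\|_3+\sum_{|I'|<|I|}\ell^{j+n}\|\p_s^j\hat X^{I'}w\|_{H^{n+1}}\Big).
\]
By induction on $|I|$, $\|w\|_3+\|\na w\|_3\le C(\|\theta\|_3+\|\Omega\|_3)$. Since $\na h=V+\Lambda$, we get $N\le C(M_3+\|\Omega\|_3+\ve_*N)$. Insert \eqref{Mk} and absorb the terms $C\ve_*N$. The opposite inequality is clear.
\end{proof}

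\begin{proof}[Proof of Theorem \ref{T41}]
{\bf Part 1. Tangential derivatives.} Let $|I|=k$ and $j+k\le3$. Applying $\ell^j\p_s^j\hat X^I$ to \eqref{cs} gives
\begin{equation}\label{tg}
D\theta^{j,I}+\dv V^{j,I}=\frac{\kappa-j}\ell\,\theta^{j,I}+\tilde f_1,\qquad
DV^{j,I}+g\na\theta^{j,I}=-\frac j\ell\,V^{j,I}+\tilde f_2 .
\end{equation}
The remainders consist of the following terms, which we estimate in $L^2$.

(a) The derivatives of $f_1,f_2$ and the commutators with $w\cdot\na$ are bounded by $C\ve_*N/\ell$, by Lemmas \ref{L41} and \ref{L22}.

(b) The terms in which $\p_s$ falls on $\kappa/\ell$ are bounded by $C\ell^{-1}\sum_{i<j}E_{ik}$.

(c) The commutators \eqref{comm}, multiplied by $1$ or by $g$, are bounded by $C\ell^{-1}M_{k-1}$.

(d) The terms in which derivatives fall on $g$ have the form $(\omega^{-1}\Gamma^{\alpha'}h)(\omega\Gamma^{\alpha''}\na\theta)$ with $|\alpha'|\ge1$ and $|\alpha'|+|\alpha''|\le3$. Use \eqref{omg} and Lemma \ref{L21}(i) with the indices $3-|\alpha'|$ and $2-|\alpha''|$. This bounds them by $C\ell^{-1/2}\|h/\omega\|_3\|\theta\|_3\le CGN/\ell\le C\ve_*N/\ell$.

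Multiply \eqref{tg} by $(g\theta^{j,I},V^{j,I})$ and integrate. There is no boundary term, because $w$ and $V^{j,I}$ are tangent. The factors $Dg$, $\na g$ and $\dv w$ are bounded by \eqref{lip}. Therefore
\begin{equation}\label{Ejk}
\frac12\frac d{ds}E_{jk}^2\le\frac{\kappa_+}\ell E_{jk}^2+\frac C\ell E_{jk}\Big(\sum_{i<j}E_{ik}+M_{k-1}+\ve_*N\Big).
\end{equation}

{\bf Part 2. Vorticity.} For $\alpha=(j,\beta,I)$ we have
\begin{equation}\label{DG}
D\Gamma^\alpha f=\Gamma^\alpha Df-\frac{j+|\beta|}\ell\,\Gamma^\alpha f-[\Gamma^\alpha,w\cdot\na]f ,
\end{equation}
and the middle term has a favorable sign. Let $O_j^2$ be the sum of $\|\Gamma^\alpha\Omega\|_{L^2}^2$ over those $|\alpha|\le3$ with exactly $j$ time derivatives. From \eqref{cs}, \eqref{DG} and Lemma \ref{L22},
\begin{equation}\label{Oj}
\frac12\frac d{ds}O_j^2\le\frac{\kappa_+}\ell O_j^2+\frac C\ell O_j\Big(\sum_{i<j}O_i+\ve_*N\Big).
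\end{equation}

{\bf Part 3. Proof of \eqref{Nest}.} List the $E_{jk}$ by increasing $k$, and for equal $k$ by increasing $j$. Append $O_0,\dots,O_3$, and call the resulting list $x_1,\dots,x_{14}$. By \eqref{Mk}, \eqref{Ejk} and \eqref{Oj},
\[
\frac12\frac d{ds}x_i^2\le\frac{\kappa_+}\ell x_i^2+\frac C\ell x_i\Big(\sum_{i'<i}x_{i'}+\ve_*N\Big).
\]
For $0<\delta<1$ let $E^2=\sum_i\delta^{2i}x_i^2$. By Lemma \ref{L42}, $E$ is comparable to $N$, with constants depending on $\delta$. Hence
\[
\frac12\frac d{ds}E^2\le\frac{\kappa_++C\delta+C_\delta\ve_*}\ell\,E^2 .
\]
By \eqref{k1} we can choose first $\delta$ and then $\ve_*$ so that the numerator is at most $\kappa_1$. This proves \eqref{Nest}. Since $\kappa_1<\frac12$, it follows that
\begin{equation}\label{int}
\int_{s_0}^{s_*}\ell^{-1/2}N\,ds\le CN(s_0).
\end{equation}

{\bf Part 4. Proof of \eqref{Gest}.} The bound for $\|h\|_{L^\infty}$ follows from \eqref{lip} and \eqref{int} by integration along the trajectories of $w$.

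To estimate $G$, let $f=\Gamma^\alpha h$ with $|\alpha|\le3$. Then $\|\na f\|_{L^2}\le CN$, and
\begin{equation}\label{Wf}
\frac d{ds}\int_BWf^2=2\int_BWf\,Df+\int_B(W\theta+w\cdot\na W)f^2+\int_B\p_sW\,f^2 .
\end{equation}
In the first term use \eqref{DG} with $Dh=-g\theta$, and discard the term with the favorable sign. By Lemmas \ref{L21}(i) and \ref{L22},
\[
\|W^{1/2}\Gamma^\alpha(g\theta)\|_0+\|W^{1/2}[\Gamma^\alpha,w\cdot\na]h\|_0\le C\ell^{-1/2}N(1+G).
\]
In the second term, $w\cdot\na W=2W\,y\cdot w/\omega$ and $|\theta|+|y\cdot w|/\omega\le C\ell^{-1/2}N$. As $G\le1$, the first two terms of \eqref{Wf} are at most $C\ell^{-1/2}NG$.

In the third term we integrate by parts. Let $\zeta=z/\omega^2$. Then
\[
\p_sW=\frac{\ell-z}{\omega^3}=\p_z\zeta=-\dv(\zeta y)+3\zeta+2z\p_z\zeta,\qquad |z\p_z\zeta|\le\zeta\le\ell^{-1/2}W^{1/2},
\]
and $\zeta=0$ on $\p B$. Hence the third term is at most $C\ell^{-1/2}G\|f\|_{H^1}$. Let $\bar f$ be the mean of $f$ over $B$. Since $\int_BW$ is bounded below, Lemma \ref{L21}(ii) and the Poincar\'e inequality give
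\[
|\bar f|\le C\|W^{1/2}f\|_0+C\|W^{1/2}(f-\bar f)\|_0\le C(G+N).
\]
So $\|f\|_{H^1}\le C(G+N)$. Altogether $\frac d{ds}G^2\le C\ell^{-1/2}G(G+N)$. Now \eqref{Gest} follows from \eqref{int}, the integrability of $\ell^{-1/2}$, and Gronwall's inequality.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{L51}
There is $\ve_2=\ve_2(\g,\lambda)>0$ with the following property. Suppose that \eqref{lin} holds for $s\ge s_0$, that $U(s_0)$ is admissible, and that $\|U(s_0)\|_{H^4}\le\ve_2\min\{1,\ell_0^{-1}\}$. Then the solution exists on $[s_0,s_\infty)$ and satisfies the conclusions of Theorem \ref{T1} there.
\end{lemma}

\begin{proof}
Suppose first that $\ell_0>1$. As long as $\ell\ge1$, $\|U\|_{H^4}\le\ve_1$ and $\int_{s_0}^s\|U\|_{H^3}\le1$, Lemma \ref{L31}(i) gives $\|U\|_{H^4}\le C\ve_2(\ell_0\ell)^{-1/2}$. This bound and its time integral are both at most $C\ve_2$. By continuity, the solution reaches $\ell=1$ with $\|U\|_{H^4}\le C\ve_2$ throughout.

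We may therefore assume that $\ell_0\le1$ and $\|U(s_0)\|_{H^4}\le C\ve_2$. The equation $\ell\p_sU=-\ell\A U+(0,\kappa w)+\ell Q(U,U)$ shows that $\|\ell^j\p_s^jU\|_{H^{4-j}}\le C\ve_2$ at $s_0$, for $j\le4$. With Lemma \ref{L21}(ii) this gives $(N+G+\|h\|_{L^\infty})(s_0)\le C\ve_2$. By Theorem \ref{T41}, \eqref{boot} implies
\[
\ell^{1/2}N+G+\|h\|_{L^\infty}\le C\ve_2\le\ve_*/2
\]
for small $\ve_2$. While $\ell$ is bounded away from zero, these quantities control $\|U\|_{H^4}$. So the solution exists on $[s_0,s_\infty)$. The bound on $h$ gives \eqref{dens}.

By \eqref{lip} and \eqref{Nest}, $\|w\|_{W^{1,\infty}}+\|Dh\|_{L^\infty}\le C\ell^{-1/2-\kappa_1}$. Since $c=\nu L\ell$, we get $\mathcal D(t)=O(\ell^{1/2-\kappa_1})=O(R^{-\lambda})$. The function $\ell^{-1/2-\kappa_1}$ is integrable. Hence the flow maps of $w$ are uniformly bi-Lipschitz and converge uniformly together with their inverses, and $h$ converges uniformly along the trajectories. It follows that $\vr(s,\cdot)$ converges uniformly.
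\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{L51} with $s_0=0$ and $\ell_0=\sqrt\g/(\nu L)$.
\end{proof}

Now assume the hypotheses of Theorem \ref{T1}. Let $s_1$ correspond to $t=1$, and put $\ve=1/\ell_1$. For small $L_0$, the number $\ve$ is comparable to $L$ and $s_1\le C$. Moreover, $\|U(0)\|_{H^4}\le CKL$, and Lemma \ref{L31}(ii) applies on $[0,s_1]$ with $f=CKL$. So the solution exists on $[0,s_1]$ and
\begin{equation}\label{K1}
\tn U_4\le K_1\ve\quad\text{on }[0,s_1],\qquad K_1=K_1(\g,K).
\end{equation}
The constant $K_1$ need not be small. The next lemma shows that the quadratic terms nevertheless cause no growth in $H^3$. It is essential that $K_2$ does not depend on $A$.

\begin{lemma}\label{L52}
There is $K_2=K_2(\g,K)$ such that the following holds for every $A\ge1$, provided that $L_0$ and $\eta_0$ are small in terms of $\g,K,A$. If
\[
\|U\|_{H^4}\le A\ve\quad\text{and}\quad\ell^{-1}\le A\ve\qquad\text{on }[s_1,s_*],
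\]
then $\|U\|_{H^3}\le K_2\ve(\ell_1/\ell)^{1/2}$ on $[s_1,s_*]$.
\end{lemma}

\begin{proof}
Note that $s_*-s_1\le1/\ve$. Constants may depend on $\g$ and $K$; other dependences are shown by subscripts.

{\bf Part 1. Radial modes.} Let $k_1<k_2<\cdots$ be the positive roots of $\tan k=k$, and put $k_0=0$, $k_{-n}=-k_n$. The nonconstant radial Neumann eigenfunctions of $B$ are the $L^2$-normalized multiples $\varphi_n$ of $\sin(k_n|y|)/|y|$. The vectors
\[
\psi_0=|B|^{-1/2}(1,0),\qquad\psi_{\pm n}=2^{-1/2}\big(\varphi_n,\ \pm ik_n^{-1}\na\varphi_n\big)
\]
form an orthonormal basis of the spherically symmetric pairs in $L^2$, and $\A\psi_a=-ik_a\psi_a$. Let $P_n$ be the orthogonal projection onto the span of $\psi_{\pm n}$, and put
\[
\Pi_n=P_0+\dots+P_n,\qquad P_nU=(h_n,w_n),\qquad I_n=\|P_nU\|_{L^2}^2 .
\]
On pairs with tangent velocity, $P_n$ commutes with $\A$. Repeated use of \eqref{dc} gives
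\begin{equation}\label{spec}
\|\Pi_nU\|_{H^j}^2\le C\sum_{i=0}^n(1+k_i^{2j})I_i\qquad(1\le j\le4),
\end{equation}
with $C$ independent of $n$. In particular $\|\Pi_nU\|_{H^1}\le C\|U\|_{H^1}$.

If $\tan\xi=\xi$ and $\tan\xi'=\xi'$, then $\sin(\xi+\xi')-(\xi+\xi')\cos(\xi+\xi')=\xi\xi'(\xi+\xi')\cos\xi\cos\xi'$. Therefore
\begin{equation}\label{nonres}
k_a+k_b+k_d\ne0\qquad\text{for all nonzero integers }a,b,d .
\end{equation}

{\bf Part 2. The remainder.} For an orthogonal matrix $O$, the pair $U^O=(h(s,Oy),O^Tw(s,Oy))$ also solves \eqref{sys}, and $\|(U-U^O)(0)\|_{L^2}\le C\eta_0\ve$. The $L^2$ energy estimate for the difference has the growth factor $\exp\big(C\int(|\mu|+\|U\|_{H^3})\big)\le C_A$. Averaging $U^O$ over $O$ gives the orthogonal projection of $U$ onto the symmetric pairs. Since also $\sum_ik_i^2I_i\le\|\A U\|_{L^2}^2$, we obtain
\begin{equation}\label{rem}
\|U-\Pi_nU\|_{L^2}\le C_A(\eta_0+k_n^{-1})\ve\qquad(n\ge1).
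\end{equation}

{\bf Part 3. Averaging.} We claim that for $m\ge\max\{n,1\}$,
\begin{equation}\label{In}
I_n(s)\le\frac{\ell_1}\ell\Big(I_n(s_1)+C_{A,n}(\eta_0+k_m^{-1})\ve^2+C_{A,m}\ve^3\Big).
\end{equation}
For $n=0$ this follows from the conservation of $\int_B\vr$, because $\vr=1+h+O(h^2)$. For $n\ge1$, \eqref{abs} gives
\begin{equation}\label{In'}
\frac12I_n'=\frac\kappa\ell\|w_n\|_{L^2}^2+\int_BP_nU\cdot Q(U,U).
\end{equation}
We replace $Q(U,U)$ by $Q(\Pi_mU,\Pi_mU)$. In the difference, integrate by parts whenever the derivative falls on $U-\Pi_mU$. All velocities are tangent, so no boundary terms appear. The error is at most
\[
C\|P_nU\|_{W^{1,\infty}}\|U\|_{H^1}\|U-\Pi_mU\|_{L^2}\le C_{A,n}(\eta_0+k_m^{-1})\ve^3 .
\]

Write $\Pi_mU=\sum_{|a|\le m}c_a(s)e^{ik_as}\psi_a$. By \eqref{abs}, $|c_a|\le C_A\ve$ and $|c_a'|\le C_A\ve^2$. The integral $\int_BP_nU\cdot Q(\Pi_mU,\Pi_mU)$ is a finite linear combination of the products
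\[
c_ac_bc_d\,e^{i(k_a+k_b+k_d)s},\qquad|a|=n,\quad|b|,|d|\le m .
\]
If $bd\ne0$, then \eqref{nonres} and an integration by parts in $s$ show that the integral of such a product over $[s_1,s]$ is $O_{A,m}(\ve^3)$. Since $Q(\cdot,\psi_0)=0$, the terms with $bd=0$ add up to
\[
-(\g-1)h_0\int_Bh_n\dv w_n=\frac{\g-1}2\frac d{ds}\Big(h_0\|h_n\|_{L^2}^2\Big)+O_A(\ve^4),
\]
where $h_0$ is the mean of $h$. Their time integral is thus $O_A(\ve^3)$. Now integrate \eqref{In'} and apply Gronwall's inequality, using $2\kappa\le1$. This proves \eqref{In}.

{\bf Part 4. Conclusion.} At $s=s_1$, \eqref{abs} and \eqref{K1} give $P_n\p_s^{j+1}U=-\A P_n\p_s^jU+O(\ve^2)$ in $L^2$ for $j\le3$. Hence $k_n^4I_n^{1/2}=\|P_n\p_s^4U\|_{L^2}+O_n(\ve^2)$ at $s_1$. By Bessel's inequality,
\[
\sum_{i=0}^n(1+k_i^8)I_i(s_1)\le CK_1^2\ve^2+C_n\ve^3 .
\]
For any given $n$, we use \eqref{spec} and \eqref{In}, taking first $m$ large and then $\eta_0,L_0$ small. This yields
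\[
\|\Pi_nU\|_{H^4}\le(CK_1+1)\ve(\ell_1/\ell)^{1/2},
\]
with $C$ independent of $n$ and $A$. In particular $\|U-\Pi_nU\|_{H^4}\le C_A\ve$. Interpolation with \eqref{rem} gives
\[
\|U-\Pi_nU\|_{H^3}\le C_A(\eta_0+k_n^{-1})^{1/4}\ve ,
\]
with $C_A$ independent of $n$. The right side is at most $\ve$ if $n$ was chosen large and $\eta_0$ small in terms of $A$. The lemma follows with $K_2=CK_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define
\[
K_3=2C_0K_1e^{2C_0K_2},\qquad\delta=\min\Big\{\frac12,\frac{\ve_2^2}{K_3^2}\Big\},\qquad A=\max\{K_3\delta^{-1/2},\delta^{-1}\}.
\]
Take $L_0,\eta_0$ so small that Lemma \ref{L52} applies and $A\ve\le\min\{\ve_1,1\}$. Suppose that
\begin{equation}\label{K3}
\|U\|_{H^4}\le K_3\ve(\ell_1/\ell)^{1/2}
\end{equation}
on an interval $[s_1,s_*]$ on which $\ell\ge\delta\ell_1$. Lemma \ref{L52} gives $\int_{s_1}^{s_*}\|U\|_{H^3}\le2K_2$. Then Lemma \ref{L31}(i) gives \eqref{K3} with $K_3/2$ in place of $K_3$. By continuity, the solution exists and satisfies \eqref{K3} until $\ell=\delta\ell_1\ge1$. Up to that time $\|h\|_{L^\infty}\le CA\ve$, so \eqref{dens} holds if $L_0$ is small. At that time $\ell\|U\|_{H^4}\le K_3\delta^{1/2}\le\ve_2$, and Lemma \ref{L51} completes the proof.
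\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $R=1+Lt$ and $\g\ge\frac73$, so that $\nu\ge2$ and $\frac12\le\kappa<1$. We keep $y$ and $\vr$, and set
\[
v=R(u-Ly),\qquad\tau=\int_0^t\frac{dt}{R^2}\in[0,T),\qquad T=\frac1L,\qquad a=R^{1-\nu}=(1-L\tau)^{\nu-1}.
\]
The equations become
\begin{equation}\label{tau}
\p_\tau\vr+\dv(\vr v)=0,\qquad\vr(\p_\tau v+v\cdot\na v)+a^2\na\vr^\g=0,\qquad y\cdot v|_{\p B}=0,
\end{equation}
and \eqref{decay} says that $(T-\tau)\|v\|_{W^{1,\infty}}\to0$. For $\psi\in W^{2,\infty}(B)$ let $\mathcal M(\tau)=\int_B\vr\psi$. Integration by parts gives
\begin{equation}\label{vir}
\mathcal M'=\int_B\vr v\cdot\na\psi,\qquad
\mathcal M''=\int_B\big(\vr\,v\cdot(\na^2\psi)v+a^2\vr^\g\Delta\psi\big)-a^2\int_{\p B}\vr^\g\,y\cdot\na\psi .
\end{equation}

We first find data for which the gas keeps sliding along the wall. Consider the linearized problem
\begin{equation}\label{linz}
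\p_\tau q+\Delta\phi=0,\qquad\p_\tau\phi+\g a^2q=0,\qquad y\cdot\na\phi|_{\p B}=0,\qquad(q,\phi)|_{\tau=0}=(q_0,0).
\end{equation}

\begin{lemma}\label{L61}
There is $q_0\in C_0^\infty(B)$ such that $q,\phi\in C^1([0,T];C^\infty(\bar B))$ and $\phi(T)$ is not constant on $\p B$.
\end{lemma}

\begin{proof}
Solve \eqref{linz} by expansion in Neumann eigenfunctions. If $q_0\in C_0^\infty(B)$, the quantities $\|\na\Delta^j\phi\|_{L^2}^2+\g a^2\|\Delta^jq\|_{L^2}^2$ are finite for all $j$. They do not increase, because $a$ decreases. Integrating the two equations in $\tau$ then gives the stated regularity.

By the case $j=0$ and the trace theorem, the map $q_0\mapsto\phi(T)|_{\p B}$ is continuous from $L^2(B)$ to $L^2(\p B)/\mathbb R$. Since $C_0^\infty(B)$ is dense in $L^2(B)$, it suffices to show that this map does not vanish on some eigenfunction.

Take $q_0=j_n(k|y|)\mathcal Y_n(y/|y|)$. Here $\mathcal Y_n$ is a spherical harmonic of degree $n\ge1$, $j_n$ is the spherical Bessel function, $k>0$ and $j_n'(k)=0$. Then $j_n(k)\neq0$, so $q_0$ is not constant on $\p B$. The solution is $q=f(\tau)q_0$, $\phi=k^{-2}f'(\tau)q_0$, where
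\[
f''+\g k^2a^2f=0,\qquad f(0)=1,\qquad f'(0)=0 .
\]
We need $f'(T)\ne0$. Since $d\ell=-\sqrt\g\,a\,d\tau$ and $a$ is a multiple of $\ell^\kappa$, we have $f_{\ell\ell}+\kappa\ell^{-1}f_\ell+k^2f=0$, and $f'$ is a multiple of $\ell^\kappa f_\ell$. With $p=\frac{\kappa-1}2$, two independent solutions are $\ell^{-p}J_{p}(k\ell)$ and $\ell^{-p}J_{-p}(k\ell)$. As $\ell\to0$, the quantity $\ell^\kappa f_\ell$ tends to zero for the first and to a nonzero limit for the second. So if $f'(T)=0$, then $f$ is a multiple of the first solution, and $f'(0)=0$ forces
\begin{equation}\label{exc}
J_{p+1}(ks_\infty)=0 .
\end{equation}
The gaps between consecutive positive zeros of $J_{p+1}$ tend to $\pi$, so the positive roots $k$ of \eqref{exc} are uniformly separated. On the other hand, the explicit formula for $j_n$ gives
\[
kj_n'(k)=\cos\Big(k-\frac{n\pi}2+\frac{n(n+1)+2}{2k}\Big)+O(k^{-2}).
\]
For large integers $i$, the functions $j_1'$ and $j_3'$ therefore have zeros $i\pi-\frac2{i\pi}+O(i^{-2})$ and $i\pi-\frac7{i\pi}+O(i^{-2})$, respectively. These are distinct and arbitrarily close. So one of them violates \eqref{exc}.
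\end{proof}

Fix this $q_0$. The data of Theorem \ref{T3} are $(\vr,v)=(1+\ve q_0,0)$. They are admissible, because they agree with an exact solution near the wall.

\begin{lemma}\label{L62}
There are $c_0>0$, $r_0<1$ and $\tau_0<T$ such that the following holds for every $m>0$ and all sufficiently small $\ve>0$. If the solution is global and $\vr\ge m$, then
\[
\int_{|y|=r}|v(\tau)|^2\,dS\ge c_0\ve^2\qquad\text{for }r_0\le r\le1,\quad\tau_0\le\tau<T .
\]
\end{lemma}

\begin{proof}
Let $\bar\vr=1+\ve q$, $\bar v=\ve\na\phi$ and $\Psi(\vr)=\vr^\g/(\g-1)$. The residuals
\[
r_1=\p_\tau\bar\vr+\dv(\bar\vr\bar v),\qquad r_2=\p_\tau\bar v+\bar v\cdot\na\bar v+a^2\na\Psi'(\bar\vr)
\]
are $O(\ve^2)$ uniformly on $[0,T]\times\bar B$. Put $\tilde v=v-\bar v$ and
\[
\tilde\Psi=\Psi(\vr)-\Psi(\bar\vr)-\Psi'(\bar\vr)(\vr-\bar\vr),\qquad
\mathcal E=\int_B\big(\tfrac12\vr|\tilde v|^2+a^2\tilde\Psi\big).
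\]
Since $\g\ge2$ and $\bar\vr$ is close to $1$, we have $(\vr-\bar\vr)^2\le C\tilde\Psi$ for all $\vr\ge0$. Both $v$ and $\bar v$ are tangent, so \eqref{tau} gives the relative energy identity
\begin{align*}
\mathcal E'={}&(a^2)'\int_B\tilde\Psi-\int_B\big(\vr\,(\tilde v\cdot\na\bar v)\cdot\tilde v+(\g-1)a^2\tilde\Psi\dv\bar v\big)\\
&-\int_B\big(\vr\,\tilde v\cdot r_2+a^2\Psi''(\bar\vr)(\vr-\bar\vr)r_1\big).
\end{align*}
Here $(a^2)'\le0$, $a\le1$, and $\int_B\vr$ is conserved. Thus $\mathcal E'\le C\ve\mathcal E+C\ve^2\mathcal E^{1/2}$. As $\mathcal E(0)=0$, we get $\mathcal E\le C\ve^4$, and hence $\|v-\ve\na\phi\|_{L^2}\le Cm^{-1/2}\ve^2$.

By \eqref{vort} the flow stays irrotational, so $v=\na\Phi$. Let $[f]_r$ be the distance from $f$ to the constants in $L^2(\{|y|=r\})$. The trace and Poincar\'e inequalities give $[\Phi-\ve\phi]_r\le Cm^{-1/2}\ve^2$ for $\frac12\le r\le1$. By Lemma \ref{L61}, $[\phi(\tau)]_r$ is bounded below for $(\tau,r)$ near $(T,1)$. So $[\Phi]_r\ge C^{-1}\ve$ there, once $\ve$ is small. The Poincar\'e inequality on the sphere $|y|=r$ completes the proof.
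\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $m$ and $\ve$ as in Lemma \ref{L62}. Suppose that the solution is global, with $\vr\ge m$ and $\sup\vr<\infty$. Constants may now depend on this solution. For small $d>0$ take $\psi=(d-z)_+^2/(2d)$ in \eqref{vir}. Then
\[
\na\psi=\Big(1-\frac zd\Big)_+y,\qquad\na^2\psi=\Big(1-\frac zd\Big)_+\mathrm{Id}+\frac1d\,\mathbf 1_{\{z<d\}}\,y\otimes y .
\]
In particular $\Delta\psi\ge0$. Lemma \ref{L62} gives, for $\tau\ge\tau_0$,
\[
\mathcal M''\ge m\int_B\Big(1-\frac zd\Big)_+|v|^2-a^2\int_{\p B}\vr^\g\ge2c_1d-Ca^2,
\]
with $c_1>0$ independent of $d$ and $\tau$.

Let $\sigma>0$ be small and $J_\sigma=[T-2\sigma,T-\sigma]$. On $J_\sigma$ we have $a^2\le C\sigma^{2\nu-2}$. Choose $d=C_1\sigma^{2\nu-2}$, with $C_1$ large and independent of $\sigma$. Then
\begin{equation}\label{conv}
\mathcal M''\ge c_1d\qquad\text{on }J_\sigma .
\end{equation}

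(i) We have $0\le\mathcal M\le Cd^2$. By \eqref{conv}, the second difference of $\mathcal M$ at the endpoints and the midpoint of $J_\sigma$ is at least $c_1d\sigma^2/4$. Hence $\sigma^2\le Cd=CC_1\sigma^{2\nu-2}$. If $\g>\frac73$, then $\nu>2$, and this is false for small $\sigma$.

(ii) If $\g=\frac73$, then $d=C_1\sigma^2$. Since $v$ is tangent, $|y\cdot v|\le Cz\|v\|_{W^{1,\infty}}$, and so $|\mathcal M'|\le Cd^2\|v\|_{W^{1,\infty}}$. Integrating \eqref{conv} over $J_\sigma$ gives $c_1d\sigma\le Cd^2\sup_{J_\sigma}\|v\|_{W^{1,\infty}}$. Thus
\[
\sigma\sup_{J_\sigma}\|v\|_{W^{1,\infty}}\ge\frac{c_1}{CC_1}
\]
for all small $\sigma$, which contradicts \eqref{decay}.
\end{proof}

\begin{remark}\label{R6}
For $\g>\frac53$, the size allowed for the perturbation must tend to zero with $L$. Take $R=1+Lt$, $\rho_0=1$ and $u_0=Lx+\ve\chi(|x|)(-x_2,x_1,0)$, where $0<\ve\le1$ and $0\le\chi\in C_0^\infty(0,1)$, $\chi\not\equiv0$. Suppose that the solution is global and satisfies \eqref{dens}. Equations \eqref{tau} and \eqref{vir} remain valid, now with $\nu>1$. Conservation of mass and of $\int_B\vr\,y\times v$ gives $\int_B\vr|v|^2\ge2c_2\ve^2$. With $\psi=|y|^2/2$ we get $\mathcal M''\ge2c_2\ve^2-Ca^2$, where $c_2,C>0$ do not depend on $\ve$ or $L$. So $\mathcal M''\ge c_2\ve^2$ on an interval of length at least $C^{-1}\ve^{1/(\nu-1)}/L$. Since $0\le\mathcal M\le|B|$, this forces $\ve\le CL^{\kappa}$.
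\end{remark}

\end{document}
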